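\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{ytableau}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NSym}{\mathbf{NSym}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\hgt}{\operatorname{ht}}
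\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title[A Hall algebra for noncommutative Schur functions]{A Hall Algebra and a Murnaghan-Nakayama Rule for Noncommutative Hall-Littlewood Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the algebra of noncommutative symmetric functions is the Hall algebra of finite modules over a discrete valuation ring that carry a complete flag in their top. Its natural basis is dual to the quasisymmetric Hall-Littlewood functions of Haglund, Luoto, Mason and van Willigenburg, and tends to the noncommutative Schur functions as the residue field grows. We deduce a positive Littlewood-Richardson rule and a cancellation-free Murnaghan-Nakayama rule for this basis. In the latter, every coefficient is an explicit product read off from a system of intervals. The proof counts matrices over a finite field that are supported on a Ferrers board.
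\end{abstract}
\maketitle

\section{Introduction}
The Murnaghan-Nakayama and Littlewood-Richardson rules describe multiplication in the basis of Schur functions. Behind this basis stands the Hall algebra of finite modules over a discrete valuation ring \cite[Chapters II and III]{Mac}. Isomorphism classes of modules correspond to the Hall-Littlewood functions $Q_\lambda(x;t)$, where $1/t$ is the size of the residue field, and the Schur functions are the limit at $t=0$.

Much of the combinatorics of Schur functions has been lifted to the algebra $\NSym$ of noncommutative symmetric functions. Bessenrodt, Luoto and van Willigenburg \cite{BLvW} introduced the noncommutative Schur functions $\bs_\alpha$, dual to the quasisymmetric Schur functions of \cite{HLMvW}, and proved that their structure constants are nonnegative. Tewari \cite{Tew} expanded the product of a noncommutative power sum and $\bs_\alpha$ as a signed sum over noncommutative border strips. These results were proved with tableaux and box-adding operators. They leave open what structure plays the part of the Hall algebra, and whether the two rules persist when $t\neq0$.

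In this article we answer both questions. A finite module $M$ together with a complete flag in $M/\pi M$ is classified by a composition, and flags can be concatenated along extensions. We prove in Theorem \ref{thm:hall} that the resulting Hall algebra is $\NSym$. Its basis $\bQ_\alpha$ lifts the Hall-Littlewood functions, equals $\bs_\alpha$ at $t=0$, and is dual to the quasisymmetric Hall-Littlewood functions of \cite{HLMvW}. Theorem \ref{thm:LR} writes every structure constant of this basis as a sum of terms $t^a(1-t)^b$. Our main formula, Theorem \ref{thm:MN}, is
\begin{equation}\label{eq:intro}
\overline{\Psi}_r\cdot\bQ_\beta=\sum_{\gamma}(-1)^{\hgt(\gamma/\beta)}\,
\frac{t^{\kappa}\prod_{d_i>0}(1-t^{d_i})}{(1-t)(1-t^2)\cdots(1-t^e)}\,\bQ_\gamma .
\end{equation}
Here $\overline\Psi_r$ is the mirror image of the noncommutative power sum $\Psi_r$, the sum is over the connected shapes $\gamma/\beta$ of size $r$, and $\kappa$, $d_i$ and $e$ are simple statistics of the shape. The same theorem treats $\Psi_r$ itself. There one group of factors is replaced by a truncated Gaussian sum, and $t=0$ gives the rule of \cite{Tew}.

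The factorization in \eqref{eq:intro} comes from the flags. For the classical Hall-Littlewood functions, the known rules for multiplying by $p_r$ involve straightening or inner sums; see Morris \cite{Mor}, Jing and Liu \cite{JL}, and the related formulas in \cite{KL,War}. Corollary \ref{cor:classical} splits each classical coefficient into the products of \eqref{eq:intro}.

The closest recent work is that of Du, Jin and Lin \cite{DJL}, who study the product of a Schur function with a Demazure $t$-atom, with consequences for quasisymmetric Hall-Littlewood functions, and that of Jing and Liu \cite{JL2}, who give a skew form of Tewari's rule. Other noncommutative Hall-Littlewood functions, which deform the ribbon basis, appear in \cite{Hiv,BZ}. We borrow two ideas. The count in Lemma \ref{lem:rook} is a variant of Haglund's finite field proof \cite{Hag} of the Garsia-Remmel product formula \cite{GR}. The walks of Section \ref{sec:LR} are of the kind used by Ram \cite{Ram}, Schwer \cite{Sch}, and Parkinson, Ram and Schwer \cite{PRS}.

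The article is arranged as follows. Sections \ref{sec:sym} and \ref{sec:nsym} collect the commutative and noncommutative background and define $\bQ_\alpha$. Section \ref{sec:hall} constructs the Hall algebra of flagged modules. Section \ref{sec:count} carries out the main count and identifies this algebra with $\NSym$. The Littlewood-Richardson rule is proved in Section \ref{sec:LR}, and the Murnaghan-Nakayama rule in Section \ref{sec:MN}.

\section{Background on symmetric functions}\label{sec:sym}
\subsection{Partitions and Hall-Littlewood functions}
We follow \cite{Mac}. The conjugate of a partition $\lambda$ is $\lambda'$, and
\[
n(\lambda)=\sum_{c}\binom{\lambda'_c}{2}=\sum_{i<j}\min(\lambda_i,\lambda_j).
\]
Let $\Lambda$ be the algebra of symmetric functions and put $H(u)=\sum_rh_ru^r$. The Hall-Littlewood functions $Q_\lambda=Q_\lambda(x;t)$ satisfy $Q_\lambda(x;0)=s_\lambda$ and $\sum_rQ_{(r)}u^r=H(u)/H(tu)$.

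We write $(t;t)_e=(1-t)\cdots(1-t^e)$. The symbols $[d]!$ and $\qbin{d}{i}$ denote the $q$-factorial and the Gaussian coefficient, where always $q=1/t$. We will use the $q$-binomial theorem
\begin{equation}\label{eq:qbin}
w_d(z):=\prod_{a=0}^{d-1}(1-zq^a)=\sum_{i=0}^d(-z)^iq^{\binom i2}\qbin di .
\end{equation}

\subsection{The Hall algebra}
Let $\oo$ be a discrete valuation ring with uniformizer $\pi$ and residue field $\mathbb F_q$. A finite $\oo$-module $M$ is isomorphic to $M_\lambda=\bigoplus_i\oo/\pi^{\lambda_i}$ for a unique partition $\lambda$. We write $|M|$ for its length and $M[\pi^c]$ for the kernel of $\pi^c$. The \emph{top} $M/\pi M$ and the \emph{socle} $M[\pi]$ have the same dimension, denoted by $d(M)$. Both $\Hom(M_\mu,M_\lambda)$ and $\Ext^1(M_\mu,M_\lambda)$ have $q^{\sum_c\lambda'_c\mu'_c}$ elements.

Let $\PP(\eta\mid\lambda,\mu)$ be the probability that a uniformly random class in $\Ext^1(M_\mu,M_\lambda)$ has middle term $M_\eta$. The following is \cite[II (1.6) and III (3.4)]{Mac}, rewritten by means of Riedtmann's formula \cite{Rie}.

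\begin{Theorem}\label{thm:classicalhall}
For $t=1/q$ we have
\[
Q_\lambda Q_\mu=\sum_\eta t^{\,n(\lambda)+n(\mu)-n(\eta)}\,\PP(\eta\mid\lambda,\mu)\,Q_\eta .
\]
\end{Theorem}

\section{Background on noncommutative symmetric functions}\label{sec:nsym}
\subsection{Compositions and skew shapes}
A \emph{composition} $\alpha$ is a finite list of positive integers. It has size $|\alpha|$ and length $l(\alpha)$, and its parts rearrange to a partition $\widetilde\alpha$. We write $\alpha'$ and $n(\alpha)$ for $\widetilde\alpha'$ and $n(\widetilde\alpha)$. The diagram of $\alpha$ has $\alpha_i$ left-justified boxes in row $i$, counted from the top.

Let $\beta$ and $\gamma$ be compositions with $e=l(\gamma)-l(\beta)\geq0$. When comparing them we always put $e$ zeros in front of $\beta$. If then $\beta_i\leq\gamma_i$ for all $i$, we write $\beta\subseteq\gamma$, and the \emph{skew shape} $\gamma/\beta$ consists of the boxes $(i,c)$ with $\beta_i<c\leq\gamma_i$. Row $i$ is \emph{occupied} if $\beta_i<\gamma_i$, and \emph{new} if $i\leq e$. The \emph{height} $\hgt(\gamma/\beta)$ is the number of occupied rows minus one.

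\begin{Definition}\label{def:stats}
Fix $0<\varepsilon<1/l(\gamma)$. To an occupied row $j$ of $\gamma/\beta$ attach the open interval
\[
I_j=(\beta_j-j\varepsilon,\ \gamma_j-j\varepsilon).
\]
For an occupied row $i$, let $d_i$ be the number of these intervals that contain the right endpoint of $I_i$. The shape is \emph{connected} if the union of the intervals is an interval, and \emph{separated} if they are pairwise disjoint. Let $\theta_c=\gamma'_c-\beta'_c$ be the number of its boxes in column $c$, and put
\[
\nu=\sum_c\binom{\theta_c}{2}+\#\{i<j:\ \beta_j\leq\gamma_i<\gamma_j\},\qquad
\kappa=\nu-\sum_{i\text{ occupied}}d_i .
\]
\end{Definition}

\begin{Example}\label{ex:shape}
The shape $(3,3,4)/(2,1,3)$ consists of the marked boxes below.
\[
\ytableausetup{boxsize=1em}
\begin{ytableau}
{}&{}&\bullet\\ {}&\bullet&\bullet\\ {}&{}&{}&\bullet
\end{ytableau}
\]
It is connected, with $(d_1,d_2,d_3)=(1,2,0)$, $\nu=1+2=3$ and $\kappa=0$.
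\end{Example}

\begin{Lemma}\label{lem:stats}
\begin{enumerate}
\item The number of occupied rows with $d_i=0$ is the number of components of $\bigcup_jI_j$.
\item If $\gamma/\beta$ is not separated, then $d_i=1$ for some $i$.
\item $\kappa\geq0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
All endpoints are distinct, and $d_i=0$ says that the right endpoint of $I_i$ ends a component. This gives (1). If we list the right endpoints in decreasing order, then $d_i$ starts at $0$ and rises by at most one at each step, which gives (2).

For (3), note that $I_j$ is counted by $d_i$ in two situations. Either row $j$ has a box of $\gamma/\beta$ in column $\gamma_i$, and $\gamma_j>\gamma_i$ or $j<i$; or else $j>i$ and $\beta_j=\gamma_i<\gamma_j$. The first situation gives a pair of boxes counted by the first summand of $\nu$, and the second gives a pair of rows counted by the second summand. No pair is used twice.
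\end{proof}

\subsection{Quasisymmetric Hall-Littlewood functions}
\begin{Definition}
A \emph{tableau} of shape $\gamma$ is a filling $\tau$ of the diagram of $\gamma$ with positive integers such that
\begin{enumerate}
\item each row weakly decreases, and the first column strictly increases downwards;
\item for $i<j$, an entry $\tau(i,c)$ equals neither $\tau(j,c)$ nor $\tau(j,c+1)$.
\end{enumerate}
Set $\tau=0$ outside the diagram. Let $\operatorname{des}(\tau)$ count the boxes with $\tau(i,c)>\tau(i,c+1)>0$, and let $\operatorname{viol}(\tau)$ count the triples $(i,j,c)$ with $i<j$ and $\tau(i,c)>\tau(j,c+1)>\tau(i,c+1)$. Define
\[
\cL_\gamma=\sum_\tau t^{\operatorname{viol}(\tau)}(1-t)^{\operatorname{des}(\tau)}x^\tau=\sum_\delta K_{\gamma\delta}(t)M_\delta ,
\]
where, in this formula only, $M_\delta$ is the monomial quasisymmetric function.
\end{Definition}

The tableaux with $\operatorname{viol}(\tau)=0$ are the semistandard reverse composition tableaux. So at $t=0$ we obtain the quasisymmetric Schur functions \cite{HLMvW}. As these form a basis, the matrix $K(t)$ is invertible in each degree.

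\begin{Remark}
The $\cL_\gamma$ are the quasisymmetric Hall-Littlewood functions of \cite[Section 7]{HLMvW}. The formula there has a basement column, which the first column is forced to repeat. Its only other difference is that for rows $i<j$ with $\gamma_i<\gamma_j$ it counts the triples $\tau(j,c+1)<\tau(i,c)<\tau(j,c)$ in place of ours. Let $s_c$ and $m_c$ be the indicators of $\tau(i,c)>\tau(j,c)$ and $\tau(i,c)>\tau(j,c+1)$. The two counts are $\sum(m_c-s_c)$ and $\sum(m_c-s_{c+1})$, over $1\leq c\leq\gamma_i$. They agree because $s_1=s_{\gamma_i+1}=0$.
\end{Remark}

\subsection{Noncommutative symmetric functions}
The algebra $\NSym$ of \cite{GKLLRT} is the free associative algebra on $\bh_1,\bh_2,\ldots$, and $\chi\colon\NSym\to\Lambda$ is the homomorphism $\bh_r\mapsto h_r$. Put $\bH(u)=1+\sum_{r\geq1}\bh_ru^r$. The power sum $\Psi_r$ used in \cite{Tew} and its mirror image $\overline\Psi_r$ are given by
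\begin{equation}\label{eq:psi}
\sum_{r\geq1}\Psi_ru^{r-1}=\bH(u)^{-1}\bH'(u),\qquad
\sum_{r\geq1}\overline\Psi_ru^{r-1}=\bH'(u)\bH(u)^{-1}.
\end{equation}
Both are sent to $p_r$ by $\chi$. We also need the $(1-t)$-transform of \cite{KLT}, defined by
\[
\sum_{r\geq0}\bg_ru^r=\bH(u)\bH(tu)^{-1}.
\]
The products $\bg_\delta=\bg_{\delta_1}\bg_{\delta_2}\cdots$ reduce to $\bh_\delta$ at $t=0$, so they form a basis over $\mathbb Q(t)$.

\subsection{Noncommutative Hall-Littlewood functions}
\begin{Definition}
The \emph{noncommutative Hall-Littlewood functions} $\bQ_\gamma$ are defined by
\[
\bg_\delta=\sum_\gamma K_{\gamma\delta}(t)\,\bQ_\gamma .
\]
Their structure constants are denoted by $c_{\alpha\beta}^\gamma(t)$, so that $\bQ_\alpha\bQ_\beta=\sum_\gamma c^\gamma_{\alpha\beta}(t)\bQ_\gamma$.
\end{Definition}

Thus $\{\bQ_\gamma\}$ is dual to $\{\cL_\gamma\}$ under the pairing for which $\{\bg_\delta\}$ is dual to the monomial basis. Equivalently, the $c^\gamma_{\alpha\beta}(t)$ are the coefficients of the coproduct of $\cL_\gamma$. At $t=0$ the function $\bQ_\gamma$ is the noncommutative Schur function $\bs_\gamma$ of \cite{BLvW}.

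For a separated shape with $\rho$ occupied rows, put $\psi_{\gamma/\beta}=t^{\nu}(1-t)^{\rho-e}$. For other shapes put $\psi_{\gamma/\beta}=0$.

\begin{Lemma}\label{lem:strip}
We have $K_{\gamma,(r,\delta)}=\sum_\beta\psi_{\gamma/\beta}K_{\beta\delta}$, summed over $\beta\subseteq\gamma$ with $|\gamma/\beta|=r$.
\end{Lemma}
\begin{proof}
Remove the entries $1$ from a tableau of shape $\gamma$. What is left is a tableau of some shape $\beta\subseteq\gamma$. Conditions (1) and (2) for the removed entries say exactly that $\gamma/\beta$ is separated. The removal lowers $\operatorname{des}$ by the number of occupied rows that are not new. It lowers $\operatorname{viol}$ by the number of triples with $\tau(j,c+1)=1$. These correspond to the pairs $i<j$ with $\beta_j\leq\gamma_i<\gamma_j$, since in a separated shape such a row $i$ is not occupied. Their number is $\nu$.
\end{proof}

\section{The Hall algebra of flagged modules}\label{sec:hall}
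\subsection{Flagged modules}
Throughout Sections \ref{sec:hall} and \ref{sec:count} the ring $\oo$ is fixed and $t=1/q$, unless stated otherwise.

\begin{Lemma}\label{lem:type}
Let $B\subseteq A$ be free $\oo$-modules of rank $\ell$, and let $F_0\subset\cdots\subset F_\ell$ be a complete flag in $A/\pi A$. There is a unique $\gamma\in\mathbb Z_{\geq0}^\ell$ for which $A$ has a basis $a_1,\ldots,a_\ell$ such that $a_1,\ldots,a_i$ span $F_i$ for all $i$ and $B=\bigoplus_i\oo\pi^{\gamma_i}a_i$.
\end{Lemma}
\begin{proof}
Let $T_c$ be the image of $A\cap\pi^{-c}B$ in $A/\pi A$. Given such a basis, $\gamma_i$ is the least $c$ with $F_i\subseteq F_{i-1}+T_c$, which proves uniqueness. Conversely, define $\gamma_i$ in this way. Then $\dim T_c=\#\{i:\gamma_i\leq c\}$, so $\gamma$ rearranges the exponents of the elementary divisors of $B$ in $A$. Choose $a_i\in A\cap\pi^{-\gamma_i}B$ with image in $F_i\setminus F_{i-1}$. The $a_i$ form a basis by Nakayama's lemma. The module $\bigoplus\oo\pi^{\gamma_i}a_i$ lies in $B$ and has the same index in $A$.
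\end{proof}

We call $\gamma$ the \emph{type} of $(A,B,F)$.

\begin{Definition}
A \emph{flagged module} is a finite $\oo$-module $M$ with a complete flag in its top $M/\pi M$.
\end{Definition}

Any ordered list of generators of $M$ defines a flag, by taking the spans of its initial segments and discarding repetitions. For a composition $\alpha$, let $M_\alpha=\bigoplus_i(\oo/\pi^{\alpha_i})m_i$, with the flag defined by $m_1,m_2,\ldots$. By Lemma \ref{lem:type}, applied to a minimal presentation, each flagged module is isomorphic to exactly one $M_\alpha$, and we call $\alpha$ its type. If $(A,B,F)$ has type $\gamma$, then $A/B$ with the induced flag has the type obtained from $\gamma$ by deleting the zeros.

\begin{Example}
The top of $\oo/\pi\oplus\oo/\pi^2$ has $q+1$ flags. The one whose line is spanned by an element of order $\pi$ has type $(1,2)$. The other $q$ have type $(2,1)$.
\end{Example}

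Let $0\to N\to M\to M'\to0$ be exact, with $N$ and $M'$ flagged. The sequence of tops is right exact. So the images of the members of the flag of $N$, followed by the preimages of the members of the flag of $M'$, form a complete flag in $M/\pi M$ once repetitions are discarded. We call it the \emph{concatenation}. It is the flag defined by a list of generators of $N$ followed by lifts of a list of generators of $M'$. In particular, concatenation is associative.

\subsection{The product}
Let $\cH$ be the space of finitely supported rational-valued functions on isomorphism classes of flagged modules. Define
\[
(f_1f_2)(M,F)=\sum f_1(N,G)\,f_2(M/N,F'),
\]
summed over submodules $N\subseteq M$ and flags $G$, $F'$ whose concatenation is $F$. This product is associative, because both triple products are the same sum over chains $N_1\subseteq N_2\subseteq M$ with flags on the three subquotients.

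Let $a_\alpha$ be the number of automorphisms of the flagged module $M_\alpha$, and let $[\alpha]\in\cH$ be $a_\alpha$ times the indicator function of its class. Let $\PP(\gamma\mid\alpha,\beta)$ be the probability that the middle term of a uniformly random class in $\Ext^1(M_\beta,M_\alpha)$ has type $\gamma$, when it is given the concatenated flag. The next lemma is Riedtmann's formula in our setting.

\begin{Lemma}\label{lem:prob}
$[\alpha][\beta]=\sum_\gamma\PP(\gamma\mid\alpha,\beta)[\gamma]$.
\end{Lemma}
\begin{proof}
The value of $[\alpha][\beta]$ at $M_\gamma$ is the number of exact sequences $M_\alpha\overset{\iota}{\hookrightarrow}M_\gamma\overset{\varphi}{\twoheadrightarrow}M_\beta$ for which the concatenated flag is the flag of $M_\gamma$. The automorphism group of the flagged module $M_\gamma$ acts on these sequences, and the orbits are the extension classes of type $\gamma$. A stabilizer consists of the maps $1+\iota\xi\varphi$ with $\xi\in\Hom(M_\beta,M_\alpha)$; all of these preserve the concatenated flag. Since $\Hom$ and $\Ext^1$ have the same size, the number of sequences is $a_\gamma\PP(\gamma\mid\alpha,\beta)$.
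\end{proof}

Put $\langle\alpha\rangle=t^{n(\alpha)}[\alpha]$, and let $\alpha\beta$ denote the list $\alpha$ followed by $\beta$.

\begin{Lemma}\label{lem:tri}
The difference $\langle\alpha\rangle\langle\beta\rangle-\langle\alpha\beta\rangle$ is a combination of elements $\langle\gamma\rangle$ for which $\widetilde\gamma$ strictly dominates $\widetilde{\alpha\beta}$.
\end{Lemma}
\begin{proof}
The zero class has type $\alpha\beta$ and probability $t^{\sum\alpha'_c\beta'_c}=t^{n(\alpha\beta)-n(\alpha)-n(\beta)}$. For any extension $M$ and any $c$ we have $|M[\pi^c]|\leq|M_\alpha[\pi^c]|+|M_\beta[\pi^c]|$. If equality holds for all $c$, then each generator of $M_\beta$ lifts to an element of the same order, and the extension splits. Finally, $|M_\gamma[\pi^c]|=\gamma'_1+\cdots+\gamma'_c$.
\end{proof}

\section{Multiplication by hook series in terms of flagged modules}\label{sec:count}
\subsection{Two generating series}
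Call a submodule $N$ of a flagged module $(M,F)$ \emph{admissible} if its image in $M/\pi M$ is a member $F_{i(N)}$ of the flag. In that case $M/N$ inherits a flag. Moreover, exactly $[d(N)]!/[i(N)]!$ flags in $N/\pi N$ map onto $F_0\subset\cdots\subset F_{i(N)}$.

For a function $f$ on unflagged modules, let $f^\flat(N,G)=f(N)/[d(N)]!$. By the previous paragraph,
\begin{equation}\label{eq:flat}
(f^\flat f_2)(M,F)=\sum_{N\text{ admissible}}\frac{f(N)}{[i(N)]!}\,f_2(M/N).
\end{equation}
We define two power series with coefficients in $\cH$. Let $X(u)=f^\flat$ for $f(N)=(qu)^{|N|}$. Let $Y(v)=f^\flat$ for the function $f$ that takes the value $(-qv)^sq^{\binom s2}$ on $(\oo/\pi)^s$, $s\geq0$, and vanishes on other modules. From now on $z=v/u$.

\begin{Lemma}\label{lem:XY}
We have $X(u)Y(v)=f^\flat$ for $f(N)=(qu)^{|N|}w_{d(N)}(z)$. In particular $Y(u)=X(u)^{-1}$, and $X(u)Y(tu)=1+\sum_{r\geq1}\langle(r)\rangle u^r$.
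\end{Lemma}
\begin{proof}
Let $d=d(M)$. For each $s\leq d$, exactly one admissible $N\subseteq M$ has $M/N\cong(\oo/\pi)^s$, namely the preimage of $F_{d-s}$. So the value at $M$ is
\[
(qu)^{|M|}\sum_s\frac{(-z)^sq^{\binom s2}}{[d-s]!\,[s]!},
\]
and \eqref{eq:qbin} applies. We have $w_d(1)=0$ for $d\geq1$ and $w_d(t)=0$ for $d\geq2$. Finally, $a_{(r)}=q^r(1-t)$.
\end{proof}

\subsection{Counting surjections}
Fix compositions $\gamma$ and $\beta$, and let $\Phi$ be the set of surjections $\varphi\colon M_\gamma\to M_\beta$ whose kernel is admissible and which induce the flag of $M_\beta$. This set is empty unless $e=l(\gamma)-l(\beta)\geq0$. Index the generators $m'_j$ of $M_\beta$ by $e<j\leq l(\gamma)$, and write $\varphi(m_i)=\sum_j\varphi_{ij}m'_j$. A homomorphism is an arbitrary choice of elements
\[
\varphi_{ij}\in\pi^{\max(\beta_j-\gamma_i,0)}\oo/\pi^{\beta_j}\oo .
\]
It lies in $\Phi$ if and only if
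\begin{equation}\label{eq:cond}
\varphi_{ij}\equiv0\pmod\pi\ \text{ for }j>i,\qquad \varphi_{ii}\text{ is a unit for }i>e.
\end{equation}
So $\Phi$ is nonempty exactly when $\beta\subseteq\gamma$, which we now assume. For a uniformly random $\varphi\in\Phi$, the entries $\varphi_{ij}$ are independent.

\begin{Lemma}\label{lem:prefactor}
With $r=|\gamma/\beta|$, we have
\[
t^{n(\beta)-n(\gamma)}\,\frac{q^r\,|\Phi|}{a_\gamma\,[e]!}=\frac{t^\nu}{(t;t)_e}.
\]
\end{Lemma}
\begin{proof}
By \eqref{eq:cond},
\[
|\Phi|=(1-t)^{l(\beta)}\,q^{\sum_c\gamma'_c\beta'_c-\#\{i<j:\ \gamma_i\geq\beta_j\geq1\}},
\]
and $a_\gamma$ is the case $\beta=\gamma$ of this formula. Using $\sum_c(\gamma'_c)^2=|\gamma|+2n(\gamma)$, we find that the left side is $q^{b_1+b_2}/((1-t)^e[e]!)$, where
\begin{align*}
b_1&=\sum_c\gamma'_c\beta'_c-n(\gamma)-n(\beta)-|\beta|=-\sum_c\binom{\theta_c}{2},\\
b_2&=\#\{i<j:\gamma_i\geq\gamma_j\}-\#\{i<j:\gamma_i\geq\beta_j\geq1\}\\
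&=\binom e2-\#\{i<j:\beta_j\leq\gamma_i<\gamma_j\}.
\end{align*}
It remains to note that $(1-t)^e[e]!=q^{\binom e2}(t;t)_e$.
\end{proof}

The following lemma is the source of the product formula. We write $\mathbb E$ for the mean over $\varphi\in\Phi$.

\begin{Lemma}\label{lem:rook}
Let $k_1(\varphi)$ and $k_2(\varphi)$ be the dimensions of the kernel of $\varphi$ on $M_\gamma[\pi]$ and on $M_\gamma[\pi]\cap\pi M_\gamma$, respectively. For $b=1,2$,
\[
\mathbb E\,w_{k_b(\varphi)}(z)=\prod_{\substack{i\text{ occupied}\\ \gamma_i\geq b}}(1-zq^{d_i}).
\]
\end{Lemma}
\begin{proof}
Consider the matrix over $\mathbb F_q$ of the map induced on socles, in the bases $\pi^{\gamma_i-1}m_i$ and $\pi^{\beta_j-1}m'_j$. Give row $i$ the key $\gamma_i-i\varepsilon$ and column $j$ the key $\beta_j-j\varepsilon$. The $(i,j)$ entry is zero if $\gamma_i>\beta_j$, and is the residue of $\varphi_{ij}/\pi^{\beta_j-\gamma_i}$ otherwise. By \eqref{eq:cond}, it is therefore
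\begin{itemize}
\item zero if the row key exceeds the column key;
\item uniform in $\mathbb F_q$ if the row key is less than the column key;
\item nonzero if the keys are equal, that is, if $i=j$ and row $i$ is not occupied.
\end{itemize}

Both sides of the claim are polynomials in $z$, so we may take $z=q^{-k}$ with $k$ a large integer. Then $w_d(z)$ is the probability that a random linear map $\mathbb F_q^d\to\mathbb F_q^k$ is injective. Hence the left side is the probability that the rows with $\gamma_i\geq b$ are linearly independent after we append $k$ uniformly random columns.

Reveal these rows in decreasing order of key, and suppose that the rows before row $i$ are independent. Their number is $p=\#\{j:\gamma_j-j\varepsilon>\gamma_i-i\varepsilon\}$. If row $i$ is not occupied, it has a nonzero entry in a column where all earlier rows vanish, so it is independent of them. If row $i$ is occupied, it is uniform in a space of dimension $k+p'$ that contains the earlier rows, where $p'=\#\{j:\beta_j-j\varepsilon>\gamma_i-i\varepsilon\}$. It avoids their span with probability $1-q^{p-p'-k}$. Since $p-p'=d_i$, the claim follows.
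\end{proof}

Let $f=f(\gamma/\beta)$ be the largest $i\leq e$ such that $\gamma_1=\cdots=\gamma_i=1$, and put
\begin{equation}\label{eq:T}
T_{\gamma/\beta}(z)=\sum_{i=0}^{f}(-zq^{\theta_2})^iq^{\binom i2}\qbin ei .
\end{equation}

\begin{Proposition}\label{prop:master}
The following identities hold, with both sums over all $\gamma\supseteq\beta$:
\begin{align}
X(u)Y(v)\langle\beta\rangle&=\sum_\gamma\frac{u^{|\gamma/\beta|}\,t^\nu}{(t;t)_e}\prod_{i\text{ occupied}}(1-zq^{d_i})\ \langle\gamma\rangle,\label{eq:XY}\\
Y(v)X(u)\langle\beta\rangle&=\sum_\gamma\frac{u^{|\gamma/\beta|}\,t^\nu}{(t;t)_e}\,T_{\gamma/\beta}(z)\prod_{\substack{i\text{ occupied}\\ \gamma_i\geq2}}(1-zq^{d_i})\ \langle\gamma\rangle.\label{eq:YX}
\end{align}
\end{Proposition}
\begin{proof}
Let $r=|\gamma/\beta|$. By \eqref{eq:flat} and Lemma \ref{lem:XY}, the value of $X(u)Y(v)[\beta]$ at $M_\gamma$ is
\[
\frac{(qu)^r}{[e]!}\sum_{\varphi\in\Phi}w_{d(\ker\varphi)}(z).
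\]
Now $d(\ker\varphi)$ is the dimension of the socle of $\ker\varphi$, which is $k_1(\varphi)$. Lemmas \ref{lem:prefactor} and \ref{lem:rook} give \eqref{eq:XY}.

Applying \eqref{eq:flat} twice, we see that the value of $Y(v)X(u)[\beta]$ at $M_\gamma$ is
\begin{equation}\label{eq:sumS}
\frac{(qu)^r}{[e]!}\sum_{\varphi\in\Phi}\ \sum_{i=0}^e\qbin ei\sum_{S}(-z)^{\dim S}q^{\binom{\dim S}{2}},
\end{equation}
where $S$ runs over the subspaces of $W=\ker\varphi\cap M_\gamma[\pi]$ whose image in the top is $F_i$. The inner sum is empty unless $F_i$ lies in the image of $W$. Suppose that it does, and let $k=k_2(\varphi)=\dim(W\cap\pi M_\gamma)$. Then there are $\qbin kjq^{i(k-j)}$ subspaces $S$ of dimension $i+j$. By \eqref{eq:qbin}, the inner sum equals
\[
(-z)^iq^{\binom i2+ik}\,w_k(z).
\]

The image of $W$ contains $F_i$ if and only if $i\leq f$ and each of $\varphi(m_1),\ldots,\varphi(m_i)$ lies in $\varphi(M_\gamma[\pi]\cap\pi M_\gamma)$. This space has dimension $\gamma'_2-k$. By \eqref{eq:cond}, the vectors $\varphi(m_1),\ldots,\varphi(m_f)$ are uniform in $M_\beta[\pi]\cap\pi M_\beta$, which has dimension $\beta'_2$. They are independent of each other and of the rows with $\gamma_j\geq2$. Given those rows, the condition therefore holds with probability $q^{i(\theta_2-k)}$. The powers $q^{\pm ik}$ cancel, and \eqref{eq:sumS} becomes
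\[
\frac{(qu)^r|\Phi|}{[e]!}\,T_{\gamma/\beta}(z)\,\mathbb E\,w_{k_2(\varphi)}(z).
\]
The same two lemmas now give \eqref{eq:YX}.
\end{proof}

\subsection{The Hall algebra is \texorpdfstring{$\NSym$}{NSym}}
\begin{Theorem}\label{thm:hall}
Let $t$ be an indeterminate. The $\bQ_\alpha$ form a basis of the free algebra $\mathbb Z[t]\langle\bg_1,\bg_2,\ldots\rangle$, so that $c^\gamma_{\alpha\beta}(t)\in\mathbb Z[t]$. Moreover:
\begin{enumerate}
\item At $t=1/q$, the map $\bQ_\alpha\mapsto\langle\alpha\rangle$ is an algebra isomorphism from $\NSym$ to $\cH$, and it sends $\bH(u)$ to $X(u)$. Thus
\[
c^\gamma_{\alpha\beta}(1/q)=q^{\,n(\gamma)-n(\alpha)-n(\beta)}\,\PP(\gamma\mid\alpha,\beta).
\]
\item $\chi(\bQ_\alpha)=Q_{\widetilde\alpha}(x;t)$. Under the isomorphism in (1), the map $\chi$ forgets the flag.
\end{enumerate}
\end{Theorem}
\begin{proof}
As $\NSym$ is free, there is a homomorphism $\phi\colon\NSym\to\cH$ with $\phi(\bH(u))=X(u)$. By Lemma \ref{lem:XY}, it sends $\bg_r$, at $t=1/q$, to $\langle(r)\rangle$.

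Put $z=t$ in \eqref{eq:XY}. By Lemma \ref{lem:stats}(2), only separated shapes survive. For these $e\leq1$ and every $d_i$ is zero. Hence
\[
\langle(r)\rangle\langle\beta\rangle=\sum_{|\gamma/\beta|=r}\psi_{\gamma/\beta}\langle\gamma\rangle,
\]
and Lemma \ref{lem:strip} gives $\phi(\bg_\delta)=\sum_\gamma K_{\gamma\delta}(1/q)\langle\gamma\rangle$.

By Lemma \ref{lem:tri}, we have $K_{\delta\delta}(1/q)=1$, and $K_{\gamma\delta}(1/q)=0$ for $\gamma\neq\delta$ unless $\widetilde\gamma$ strictly dominates $\widetilde\delta$. This holds for infinitely many $q$, so $K(t)$ is unitriangular over $\mathbb Z[t]$. The first assertion follows, and so does $\phi(\bQ_\gamma)=\langle\gamma\rangle$. Thus $\phi$ is onto, and it is bijective by a comparison of graded dimensions. Lemma \ref{lem:prob} completes (1).

By Lemma \ref{lem:prob} and Theorem \ref{thm:classicalhall}, the map $\langle\alpha\rangle\mapsto Q_{\widetilde\alpha}(x;1/q)$ is a homomorphism. Its composite with $\phi$ agrees with $\chi$ on the generators $\bg_r$. This proves (2) for infinitely many values of $t$, hence identically.
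\end{proof}

\section{The Littlewood-Richardson rule for noncommutative Hall-Littlewood functions}\label{sec:LR}
We define linear operators on formal sums of lists $\gamma$ of nonnegative integers. Let $s_i$ exchange the entries in positions $i$ and $i+1$, and put
\[
\mathsf T_i(\gamma)=\begin{cases}s_i\gamma&\text{if }\gamma_i\leq\gamma_{i+1},\\ t\,s_i\gamma+(1-t)\gamma&\text{if }\gamma_i>\gamma_{i+1},\end{cases}
\qquad
\Omega(\gamma_1,\ldots,\gamma_\ell)=(\gamma_2,\ldots,\gamma_\ell,\gamma_1+1).
\]
Every composition $\beta$ of length $l$ can be reached from $(0^l)$ by moves of two kinds: apply $\Omega$, or apply $s_j$ to a list whose $j$-th entry is less than the next. Indeed, we can work backwards, undoing a descent if there is one and undoing $\Omega$ otherwise. These are the moves of the Knop-Sahi recursion \cite{KS}.

\begin{Definition}
Let $\alpha$ have length $k$, and fix such a sequence of moves for $\beta$. Replace each move $s_j$ by $\mathsf T_{k+j}$, and each move $\Omega$ by $\mathsf T_k,\mathsf T_{k-1},\ldots,\mathsf T_1,\Omega$, applied in this order. An \emph{$(\alpha,\beta)$-walk} starts at $(\alpha,0^l)$ and applies the resulting operators in turn, choosing one term whenever there are two. Let $a(p)$ and $b(p)$ be the numbers of times that the walk $p$ chooses the coefficients $t$ and $1-t$. Let $\operatorname{end}(p)$ be its final list with the zeros deleted.
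\end{Definition}

\begin{Theorem}\label{thm:LR}
With $\Delta=n(\gamma)-n(\alpha)-n(\beta)$, we have
\[
c^\gamma_{\alpha\beta}(t)=\sum_{p}t^{\,a(p)-\Delta}(1-t)^{b(p)},
\]
summed over the $(\alpha,\beta)$-walks with $\operatorname{end}(p)=\gamma$. Every exponent $a(p)-\Delta$ is nonnegative. In particular, $c^\gamma_{\alpha\beta}(t)\geq0$ for $0\leq t\leq1$.
\end{Theorem}
\begin{proof}
By Theorem \ref{thm:hall}, it suffices to show that $\PP(\gamma\mid\alpha,\beta)=\sum_pt^{a(p)}(1-t)^{b(p)}$ at $t=1/q$. The claim about exponents then follows because $c^\gamma_{\alpha\beta}$ is a polynomial and the terms of lowest order cannot cancel.

We first realize the operators on triples $(A,B,F)$ as in Lemma \ref{lem:type}, with $B$ fixed and with $F$ defined by a basis $x_1,\ldots,x_\ell$ of $A$. Let $a_1,\ldots,a_\ell$ be a basis as in that lemma, and let $\gamma$ be the type.

Replace $(x_i,x_{i+1})$ by $(x_{i+1}+cx_i,\,x_i)$, where $c$ is uniform in a set of representatives of $\mathbb F_q$. This replaces $F_i$ by a uniformly random one of the $q$ other subspaces between $F_{i-1}$ and $F_{i+1}$. So the new $F_i$ is spanned by $F_{i-1}$ and $a_{i+1}+c'a_i$, with $c'$ uniform. If $\gamma_i\leq\gamma_{i+1}$ or $c'=0$, the pair $(a_{i+1}+c'a_i,\,a_i)$ shows that the new type is $s_i\gamma$. Otherwise the pair $(a_{i+1}+c'a_i,\,a_{i+1})$ shows that it is $\gamma$. Thus the type changes according to $\mathsf T_i$.

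Next, replace the basis by $x_2,\ldots,x_\ell,\pi^{-1}x_1$, which enlarges $A$. The basis $a_2,\ldots,a_\ell,\pi^{-1}a_1$ spans the same module and defines the same flag. So the new type is $\Omega\gamma$.

Now let $V$ and $V'$ be vector spaces over the fraction field of $\oo$, with bases $n_1,\ldots,n_k$ and $m_1,\ldots,m_l$. Start from the basis $n_1,\ldots,n_k,m_1,\ldots,m_l$ of $V\oplus V'$, and put
\[
A_0=\bigoplus_i\oo n_i,\qquad B_0=\bigoplus_i\oo\pi^{\alpha_i}n_i,\qquad B'=\bigoplus_j\oo m_j,\qquad B=B_0\oplus B'.
\]
The initial type is $(\alpha,0^l)$. Apply the random operations prescribed by the walk. Then the final flagged module $A/B$ has type $\gamma$ with probability $\sum_pt^{a(p)}(1-t)^{b(p)}$. It remains to see that this module is a uniformly random extension.

After each move of the sequence for $\beta$, the basis again begins with $n_1,\ldots,n_k$, and $A\cap V=A_0$. Let $A'$ be the projection of $A$ to $V'$, with the projected basis. The type of $(A',B')$ undergoes exactly the moves for $\beta$, whatever the random choices. So at the end $A/B$ is an extension of $A'/B'\cong M_\beta$ by $A_0/B_0=M_\alpha$, and it carries the concatenated flag.

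Given $A'$, the module $A$ is determined by the homomorphism $\eta\colon A'/B'\to V/A_0$ that sends $y$ to the $V$-component of any lift of $y$ to $A$. We claim that $\eta$ is uniformly distributed, conditionally on the history of the projected basis. This is trivial at the start, and a move $s_j$ does not change $A$. A move $\Omega$ adjoins $\pi^{-1}(x_{k+1}+\sum_ic_in_i)$ to $A$, with the $c_i$ uniform and independent. This extends $\eta$ to the larger module $A'/B'$ in a uniformly random one of the $q^k$ possible ways. The claim follows.

Finally, $A/B$ is the pullback along $\eta$ of the sequence
\[
0\to A_0/B_0\to V/B_0\to V/A_0\to0 .
\]
Its middle term is divisible, so the connecting homomorphism $\Hom(A'/B',V/A_0)\to\Ext^1(A'/B',A_0/B_0)$ is onto. Hence the extension class is uniform.
\end{proof}

Setting $t=0$ gives two interpretations of the noncommutative Littlewood-Richardson coefficients of \cite{BLvW}, and a new proof that they are nonnegative.

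\begin{Corollary}
The coefficient of $\bs_\gamma$ in $\bs_\alpha\bs_\beta$ equals $\lim_{q\to\infty}q^{\Delta}\,\PP(\gamma\mid\alpha,\beta)$. It is the number of $(\alpha,\beta)$-walks with $\operatorname{end}(p)=\gamma$ and $a(p)=\Delta$.
\end{Corollary}

\begin{Example}
Let $\alpha=(2,1)$ and $\beta=(1)$. Then
\[
\Omega\mathsf T_1\mathsf T_2(2,1,0)=t^2(2,1,1)+t(1-t)(0,1,3)+t(1-t)(2,0,2)+(1-t)^2(1,0,3).
\]
The values of $\Delta$ for these four walks are $2,0,1,0$. Therefore
\[
\bQ_{(2,1)}\bQ_{(1)}=\bQ_{(2,1,1)}+(1-t)\bQ_{(2,2)}+(1-t)\bQ_{(1,3)}.
\]
\end{Example}

\section{The Murnaghan-Nakayama rule for noncommutative Hall-Littlewood functions}\label{sec:MN}
From now on $t$ is an indeterminate. By Theorem \ref{thm:hall}, identities \eqref{eq:XY} and \eqref{eq:YX} hold in $\NSym$ for infinitely many values of $t$, hence identically. Here $X(u)$, $Y(v)$ and $\langle\alpha\rangle$ are replaced by $\bH(u)$, $\bH(v)^{-1}$ and $\bQ_\alpha$. We record the first identity, which contains the Pieri rules for the complete and the elementary functions and for the $\bg_r$.

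\begin{Proposition}
For every composition $\beta$,
\[
\bH(u)\bH(v)^{-1}\cdot\bQ_\beta=\sum_{\gamma\supseteq\beta}\frac{u^{|\gamma/\beta|}\,t^\kappa}{(t;t)_e}\prod_{i\text{ occupied}}\Bigl(t^{d_i}-\frac vu\Bigr)\ \bQ_\gamma .
\]
\end{Proposition}

We can now state the rule. For a connected shape $\gamma/\beta$, define
\[
\overline m_{\gamma/\beta}=(-1)^{\hgt(\gamma/\beta)}\,\frac{t^\kappa}{(t;t)_e}\prod_{\substack{i\text{ occupied}\\ d_i>0}}(1-t^{d_i}).
\]
If $\gamma/\beta$ has no box in column $2$, put $m_{\gamma/\beta}=\overline m_{\gamma/\beta}$. Otherwise put
\[
m_{\gamma/\beta}=\frac{t^\nu\,T_{\gamma/\beta}(1)}{(t;t)_e}\prod_{\substack{i\text{ occupied}\\ \gamma_i\geq2,\ d_i>0}}(1-t^{-d_i}),
\]
with $T_{\gamma/\beta}$ as in \eqref{eq:T}. The two weights agree unless some new row has length $1$ and column $2$ is occupied.

\begin{Theorem}\label{thm:MN}
For every composition $\beta$ and every $r\geq1$,
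\[
\overline\Psi_r\cdot\bQ_\beta=\sum_\gamma\overline m_{\gamma/\beta}\,\bQ_\gamma,\qquad
\Psi_r\cdot\bQ_\beta=\sum_\gamma m_{\gamma/\beta}\,\bQ_\gamma,
\]
where both sums run over the compositions $\gamma$ such that $\gamma/\beta$ is connected and has size $r$.
\end{Theorem}
\begin{proof}
By \eqref{eq:psi}, the generating series of the $\overline\Psi_r$ and of the $\Psi_r$ are the derivatives with respect to $u$, taken at $v=u$, of $\bH(u)\bH(v)^{-1}$ and $\bH(v)^{-1}\bH(u)$. In \eqref{eq:XY} and \eqref{eq:YX}, the coefficient of a shape of size $r\geq1$ has the form $u^rR(z)$ with $R(1)=0$. So the coefficient we want is $-R'(1)$.

In \eqref{eq:XY}, Lemma \ref{lem:stats}(1) shows that the order of vanishing of $R$ at $z=1$ is the number of components of $\bigcup_jI_j$. Thus $R'(1)=0$ unless the shape is connected. For a connected shape,
\[
-R'(1)=\frac{t^\nu}{(t;t)_e}\prod_{d_i>0}(1-t^{-d_i}).
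\]
The product has $\hgt(\gamma/\beta)$ factors, so this equals $\overline m_{\gamma/\beta}$.

We turn to \eqref{eq:YX}. The occupied rows with $\gamma_i=1$ are the new rows of length $1$. If there are $g$ of them, their values of $d_i$ are $\theta_2,\theta_2+1,\ldots,\theta_2+g-1$, from top to bottom. Suppose that $\theta_2=0$. Then $f=g=e$, so $T_{\gamma/\beta}=w_e$ by \eqref{eq:qbin}, and the coefficients in \eqref{eq:XY} and \eqref{eq:YX} coincide. Suppose that $\theta_2>0$. Then every row with $d_i=0$ has $\gamma_i\geq2$, so the product in \eqref{eq:YX} again vanishes to order equal to the number of components. Differentiating gives $m_{\gamma/\beta}$ for connected shapes and zero for the others.
\end{proof}

For $0<t<1$, the coefficient $\overline m_{\gamma/\beta}$ is nonzero and has sign $(-1)^{\hgt(\gamma/\beta)}$. So every connected shape occurs, with the sign familiar from the classical rule.

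\begin{Remark}
At $t=0$ the second formula expands $\Psi_r\cdot\bs_\beta$, the product computed in \cite{Tew}. We check that its coefficients become $0$ or $(-1)^{\hgt(\gamma/\beta)}$. This is clear if $\theta_2=0$. If $\theta_2>0$, the term $i=f$ of \eqref{eq:T} has the lowest order in $t$. With $g$ as in the proof, $m_{\gamma/\beta}$ is $(-1)^{\hgt(\gamma/\beta)-(g-f)}t^{x}(1+O(t))$, where
\[
x=\bigl(\kappa-f(e-g)\bigr)+(g-f)\theta_2+\binom{g-f}{2}.
\]
Here $\kappa\geq f(e-g)$. Indeed, the pairs $i\leq f<j\leq e$ with $\gamma_j\geq2$ are counted by the second summand of $\nu$, and they are not used in the proof of Lemma \ref{lem:stats}(3). So $x\geq0$, and $x=0$ forces $g=f$. The connected shapes with $x=0$ are therefore the noncommutative border strips that occur in Tewari's rule.
\end{Remark}

Applying $\chi$ and using Theorem \ref{thm:hall}(2), we obtain a rule for the classical Hall-Littlewood functions. Iterating it gives a formula for the Green polynomials.

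\begin{Corollary}\label{cor:classical}
Let $\mu$ be a partition, and let $\beta$ be any rearrangement of its parts. The coefficient of $Q_\lambda(x;t)$ in $p_r\cdot Q_\mu(x;t)$ is $\sum_\gamma\overline m_{\gamma/\beta}$, summed over the rearrangements $\gamma$ of $\lambda$ for which $\gamma/\beta$ is connected and has size $r$.
\end{Corollary}

\begin{Example}
The connected shapes of size $2$ over $\beta=(1)$ have outer shapes $(3)$, $(2,1)$, $(1,2)$ and $(1,1,1)$. Theorem \ref{thm:MN} gives
\[
\overline\Psi_2\cdot\bQ_{(1)}=\bQ_{(3)}+\frac1{1-t}\bQ_{(2,1)}-\bQ_{(1,2)}-\frac1{1-t^2}\bQ_{(1,1,1)}.
\]
Applying $\chi$ and passing to the monic functions $P_\lambda$, we recover the known expansion $p_2p_1=P_{(3)}+tP_{(2,1)}+(t^3-1)P_{(1,1,1)}$.
\end{Example}

\begin{Example}
We compute three coefficients of $\Psi_4\cdot\bQ_{(2,1,3)}$. The shapes are shown below; the last is that of Example \ref{ex:shape}.
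\[
\ytableausetup{boxsize=1em}
\begin{ytableau}
{}&{}&\bullet&\bullet\\ {}&\bullet&\bullet\\ {}&{}&{}
\end{ytableau}\qquad
\begin{ytableau}
{}&{}&\bullet\\ {}&\bullet&\bullet&\bullet\\ {}&{}&{}
\end{ytableau}\qquad
\begin{ytableau}
{}&{}&\bullet\\ {}&\bullet&\bullet\\ {}&{}&{}&\bullet
\end{ytableau}
\]
All three are connected and have no new rows. The values of $\kappa$ are $0$, $1$ and $0$. The positive $d_i$ are $\{1\}$, $\{1\}$ and $\{1,2\}$. Hence
\[
\Psi_4\cdot\bQ_{(2,1,3)}=-(1-t)\bQ_{(4,3,3)}-t(1-t)\bQ_{(3,4,3)}+(1-t)(1-t^2)\bQ_{(3,3,4)}+\cdots .
\]
At $t=0$ these terms become $-\bs_{(4,3,3)}+\bs_{(3,3,4)}$, in agreement with the final example of \cite{Tew}. Their coefficients add up to $-t(1-t^2)$, which by Theorem \ref{thm:hall}(2) is the coefficient of $Q_{(4,3,3)}$ in $p_4\cdot Q_{(3,2,1)}$.
\end{Example}

\end{document}
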